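\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\bigskip\noindent{\bf #1}\bigskip}
\begin{document}

\begin{center}{\large\bf Quantum Codewords with Almost No Constraints}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\medskip

\begin{quote}{\small A logical qubit can be exactly protected against errors while its codewords fill almost the whole physical Hilbert space. With $n$ physical qubits, there are subsystem codes of distance $d$ that exclude only a fraction $O(d/n^{1/4})$ of the dimensions. Unitary encoding and decoding then correct $o(n^{1/4})$ arbitrary errors, with fidelity tending to one, even if the ancilla is maximally mixed. These codes violate the Singleton bound obeyed by stabilizer subsystem codes, already with eight qubits.

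Let the codewords span a fraction $2^{-s}$ of the Hilbert space, and put $x=d/n^{1/4}$. Among codes spanned by vectors of a stabilizer basis, the least $s$ is of order $\max(x,x^{4/3})$, for all $3\le d\le n/60$. For arbitrary codes, $s\ge d^{3/2}/(10\sqrt n)$, so that a qubit needs more constraints than a classical bit.}\end{quote}

\heading{1. Introduction}

\noindent A {\it classical\/} bit does not need a carefully prepared carrier. Suppose that it is stored as the sign of the sum of $n$ variables $\pm1$. In all but a fraction $d/\sqrt n$ of the configurations, that sum has modulus at least $d$, and two such configurations with opposite signs differ in at least $d$ places. Almost every state of the hardware is thus a good codeword, until $d$ approaches $\sqrt n$. That scale is optimal, by Harper's isoperimetric theorem [1].

A {\it quantum\/} bit seems far more demanding. Peres [2] described its encoding as a unitary operation $E$ on the qubit and an ancilla, the latter being in a fixed pure state. He showed that $E^\dagger$ removes errors without any measurement. He also observed that all the operations $E(u\otimes g)E^\dagger$ perform the same logical step $u$, so that $g$ plays the part of a gauge transformation, while the legal states are selected by constraints. In his scheme, the constraints exclude at least $15/16$ of the dimensions if a single error is to be corrected.

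The later theory of subsystem codes [3--5] allows the ancilla to be anywhere in a space of dimension $R$. If the logical system has dimension $K\ge2$, and there are $n$ physical qubits in all, the strength of the constraints is measured by
\begin{equation} s=n-\log_2(KR). \end{equation}
The legal states span a fraction $2^{-s}$ of the Hilbert space. Equivalently, $s$ is the amount by which the entropy of the ancilla must fall short of its maximum.

Klappenecker and Sarvepalli [6] proved that every stabilizer subsystem code on qubits, with distance $d$, obeys the Singleton bound
\begin{equation} s\ge 2(d-1). \label{singleton}\end{equation}
The Bacon--Shor codes [5] attain it. The same authors conjectured the bound for all subsystem codes,\footnote{Their paper deals throughout with codes of stabilizer type, over an alphabet of size $q$, where the bound reads $KR\le q^{n-2d+2}$. The qubit codes below are not of that type. If the conjecture is read as a statement about additive codes over nonprime alphabets, it fails for a simpler reason: attaching an idle qubit to each qubit of the $[[4,2,2]]$ code gives $q=n=K=4$, $R=16$, $d=2$.} and a computer search reported by Aly [7] found no exception. Nonadditive subsystem codes were constructed by Shin, Heo and Brun [8], within the codeword stabilized framework of ref.~[9]. Error correction with mixed ancillas has been studied for partly polarized ancillas [10], and for maximally mixed ones when the noise is fully correlated [11]. I know of no earlier qubit code that violates~(\ref{singleton}).

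In this article I show that $s$ can be arbitrarily close to zero, for any fixed distance. The relevant parameter is $x=d/n^{1/4}$. Whenever $d\le n/60$, there is a code with $K=2$, distance $d$, and
\begin{equation} s\le 1500\,\max(x,\,x^{4/3}). \label{upper}\end{equation}
This is $o(d)$ for every $d=o(n)$. These codes, built in Sections 3 and 4, are spanned by vectors of a stabilizer basis. They are optimal in that class, up to a constant factor: every such code with $d\ge3$, however its logical subsystem is chosen, has
\begin{equation} s\ge \tfrac1{30}\,\max(x,\,x^{4/3}). \label{lowercws}\end{equation}
Finally, {\it every\/} subsystem code with $d\ge2$ has
\begin{equation} s\ge \frac{d^{3/2}}{10\sqrt n}. \label{lowerall}\end{equation}
At bounded $s$, a qubit therefore has distance $O(n^{1/3})$, whereas a classical bit reaches $\sqrt n$. Concentration inequalities for subspaces [12] cannot give this separation, since they apply equally to the classical bit. The bounds (\ref{lowerall}) and (\ref{lowercws}) are proved in Sections 5 and 6. No attempt is made to optimize the constants.

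\heading{2. Codewords and their neighborhoods}

\noindent A {\it string\/} is a tensor product of $n$ factors $\one,\sigma_x,\sigma_y,\sigma_z$, and its {\it weight\/} is the number of factors other than $\one$. Let $\cE_t$ be the linear span of the strings of weight at most $t$. A string $Q$ is said to {\it occur\/} in an operator $Y$ if $\tr(QY)\ne0$.

A {\it code\/} is a subspace $V\cong\mathbb C^K\otimes\mathbb C^R$, with $K\ge2$. Let $P$ be its projector. The code has distance $d$ (meaning always at least $d$) if
\begin{equation} PFP=\one\otimes g_F\qquad\mbox{for all } F\in\cE_{d-1}. \label{KL}\end{equation}
For $d=2t+1$, this is the standard condition for correcting $t$ errors exactly, whatever the state of the second factor [4].

For any nonzero subspace $V$, let $V^+$ be the span of all $Fv$ with $F\in\cE_1$ and $v\in V$. Define the growth rate $\eps(V)$ by
\begin{equation} \dim V^+=[1+\eps(V)]\,\dim V. \end{equation}
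Two subspaces are {\it $d$ apart\/} if no $F\in\cE_{d-1}$ has a nonzero matrix element between them. If $d\ge3$, their neighborhoods are orthogonal, so the growth rate of their sum is a weighted mean of their separate rates. Moreover, $(QV)^+=QV^+$ for any string $Q$, and hence $\eps(QV)=\eps(V)$.

I shall need the following fact: {\it if $V$ is a code of distance $d\ge3$, then $V^+$ is a code of distance $d-2$, with the same $K$.} The idea goes back to refs.~[2,3], and a version for $R=1$ is Lemma~7 of ref.~[13]. To prove it, take $F,F'\in\cE_1$ and $G\in\cE_{d-3}$. For any logical operator $u$, and any $v,v'\in V$, Eq.~(\ref{KL}) gives
\begin{equation} \langle F'v',\,GF(u\otimes\one)v\rangle=\langle F'(u^\dagger\otimes\one)v',\,GFv\rangle. \label{extend}\end{equation}
With $G=\one$, this shows that $\sum F_jv_j=0$ implies $\sum F_j(u\otimes\one)v_j=0$. The rule $\tilde u\,Fv=F(u\otimes\one)v$ therefore defines an operator on $V^+$. The map $u\to\tilde u$ preserves products and the unit, and by (\ref{extend}) it preserves adjoints. Hence $V^+\cong\mathbb C^K\otimes\mathbb C^{R'}$. For general $G$, Eq.~(\ref{extend}) says that the compression of $G$ to $V^+$ commutes with every $\tilde u$, as required.

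\heading{3. Encoding by majority}

\noindent Arrange $n=ab$ qubits in $a$ rows and $b$ columns, as in the Bacon--Shor code [5]. Let $X_i$ be the product of the $\sigma_x$ in row $i$, and $Z_j$ the product of the $\sigma_z$ in column $j$. Each row meets each column once. Therefore the two sums
\begin{equation} S_x=\sum_i X_i,\qquad S_z=\sum_j Z_j \end{equation}
anticommute. So do any odd functions of them, while even functions of either commute with both. The Bacon--Shor code demands unanimity, $|S_x|=a$ and $|S_z|=b$. Let us only demand a margin $d$, with $1\le d\le\min(a,b)$:
\begin{equation} |S_x|\ge d,\qquad |S_z|\ge d. \label{margin}\end{equation}
On the subspace $V$ defined by these two commuting conditions, the operators
\begin{equation} \bar X=\sgn S_x,\qquad \bar Z=\sgn S_z \end{equation}
anticommute and have unit square. They define a factorization $V\cong\mathbb C^2\otimes\mathbb C^R$. (Logical observables that incorporate a decoder in this way are familiar from the theory of thermal memories [14].)

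A string of weight $t$ maps a joint eigenvector of the $X_i$ to another one, with at most $t$ eigenvalues reversed. It thus changes $S_x$ by at most $2t$. If $t<d$, it cannot connect $S_x\ge d$ with $S_x\le-d$, and the same holds for $S_z$. Its compression to $V$ therefore commutes with $\bar X$ and $\bar Z$. This is Eq.~(\ref{KL}), so the code has distance $d$.

To count dimensions, note that $|S_x|=|\one+\sum_{i>1}X_1X_i|$, and likewise for $S_z$. The $a+b-2$ checks $X_1X_i$ and $Z_1Z_j$ commute and are independent, so their joint eigenspaces have equal dimensions. Hence
\begin{equation} 2^{-s}=p_a(d)\,p_b(d), \label{density}\end{equation}
where $p_m(d)$ is the probability that a sum of $m$ independent random signs has modulus at least $d$.

For example, a $2\times4$ array with $d=2$ has $2^{-s}=\frac12\cdot\frac58$. This gives $KR=80$, where (\ref{singleton}) would allow only 64. A $3\times5$ array with $d=3$ has $2^{-s}=\frac14\cdot\frac38$, and $KR=3072$ instead of 2048.

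A sum of $m$ signs takes at most $d$ values of modulus less than $d$, each with probability at most $1/\sqrt m$. For a square array, $n=m^2$, the excluded fraction is therefore
\begin{equation} 1-2^{-s}\le 2d/n^{1/4}. \label{fraction}\end{equation}
For arbitrary $n$, take $m=\lfloor\sqrt n\rfloor\ge\sqrt n/2$, and assign the spare qubits to the gauge factor. This changes neither $s$ nor $d$. If $x\le\frac13$, then $d/\sqrt m\le\sqrt2\,x<\frac12$, and
\begin{equation} s\le-2\log_2(1-\sqrt2\,x)\le6x. \end{equation}
This proves (\ref{upper}) for $x\le\frac13$.

The recovery procedure of ref.~[2] applies unchanged. Let $n=m^2$ with $m$ odd. Then $\bar X$ and $\bar Z$ have unit square on the entire Hilbert space, and there is a unitary $E$ with
\begin{equation} E^\dagger\bar XE=\sigma_x\otimes\one,\qquad E^\dagger\bar ZE=\sigma_z\otimes\one. \end{equation}
Explicitly, $\bar X=X_1\mu$ and $\bar Z=Z_1\nu$, where $\mu,\nu=\pm1$ are majority functions of the checks. Take a Clifford circuit that carries $\sigma_x,\sigma_z$ of the input qubit to $X_1,Z_1$, and the $\sigma_z$ of $2m-2$ ancilla qubits to the checks. Precede it by two gates on the input qubit, controlled by those ancilla qubits: $\sigma_z$ if $\mu=-1$, and $\sigma_x$ if $\nu=-1$. The result is $E$.

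Since $P$ commutes with $\bar X$ and $\bar Z$, we have $E^\dagger PE=\one\otimes P_{\rm anc}$. Let $d=2t+1$. An error $F\in\cE_t$ acting on $V$ cannot change the sign of $S_x$ or $S_z$, so that $FP$ also commutes with $\bar X$ and $\bar Z$. Consequently
\begin{equation} E^\dagger FE\,(\psi\otimes\phi)=\psi\otimes h_F\phi\qquad\mbox{whenever } P_{\rm anc}\phi=\phi, \end{equation}
with $h_F$ independent of $\psi$.

A maximally mixed ancilla is a mixture in which such states $\phi$ have total weight $2^{-s}$. Encode with that ancilla, apply any channel whose Kraus operators lie in $\cE_t$, and decode with $E^\dagger$. By (\ref{fraction}), the qubit is returned, together with its entanglement with other systems, with fidelity at least $1-(4t+2)/n^{1/4}$. No ancilla qubit had to be initialized.

\heading{4. Larger distances}

\noindent When $d$ is much larger than $n^{1/4}$, it is better to use many small arrays. The sum $S$ of $m$ random signs has $\langle S^2\rangle=m$ and $\langle S^4\rangle\le3m^2$. The Paley--Zygmund inequality then gives $\Pr(S^2\ge m/4)\ge\frac3{16}$. Thus, for every $m\ge1$, an $m\times m$ array provides a qubit with distance $d_0=\lceil\sqrt m/2\rceil$, at a cost $s\le2\log_2\frac{16}3<5$.

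Take $N\le n$ such arrays, with $m=\lfloor\sqrt{n/N}\rfloor$, and impose a stabilizer code on their $N$ logical qubits. Spare qubits again go to the gauge factor. By the quantum Gilbert--Varshamov bound [15], an $[[N,k,d_1]]$ stabilizer code exists if $\sum_{j<d_1}\binom Nj3^j\le2^{N-k}$. For $d_1=\lfloor N/20\rfloor+1$, the usual entropy estimate bounds this sum by $2^{0.37N}$. Any $k\le N/2$ is therefore available, and the total cost is
\begin{equation} s\le5N+(N-k)\le6N. \end{equation}

Consider a string of weight less than $d_0d_1$. It has weight $d_0$ or more in fewer than $d_1$ arrays. In each of the other arrays, its compression acts on the gauge factor alone. Its compression to all $N$ array codes is thus a sum of terms $F'\otimes g$, where $F'$ acts on fewer than $d_1$ of the $N$ logical qubits. The outer code compresses each $F'$ to a scalar. The distance is therefore at least
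\begin{equation} d_0d_1\ge\frac{(n/N)^{1/4}}{2\sqrt2}\cdot\frac N{20}\ge\frac{N^{3/4}n^{1/4}}{60}. \end{equation}
For $x>\frac13$, choose $N=\lceil(60x)^{4/3}\rceil$. Then $N\ge2$, and $N\le n$ because $d\le n/60$. The distance is at least $d$, and $s\le6N\le1500\,x^{4/3}$. This completes the proof of (\ref{upper}).

The same cost covers $\lfloor N/2\rfloor$ logical qubits. At a small fixed relative distance $\delta=d/n$, we get codes of positive rate with $s=O(\delta^{4/3}n)$, whereas (\ref{singleton}) requires about $2\delta n$.

All these codes are {\it spanned by vectors of a stabilizer basis\/}, that is, by joint eigenvectors of $n$ independent commuting strings. In Section 3, $P$ is a function of the commuting checks. In the present construction, each outer stabilizer is a product of operators $X_1\mu$ and $Z_1\nu$ from the various arrays, so it is a string multiplied by a function of the checks. These strings commute with the checks and with each other. In both cases $P$ is a function of commuting strings, and these can be completed to a maximal commuting family.

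\heading{5. Unavoidable constraints}

\noindent The lower bounds follow from showing that a code must grow under errors, so that room has to be left around it. The tool is a rotation with random signs, adapted from the proof of Poincar\'e inequalities by Ben Efraim and Lust-Piquard [16].

Let $V$ be a subspace of dimension $D$, with projector $P$. Call $Y$ a {\it symmetry\/} of $V$ if $Y^\dagger Y=YY^\dagger=P$, and $Y$ commutes with $PFP$ for all $F\in\cE_1$. Choose a set $T$ of qubits, and one Pauli matrix $\tau_i$ on each of them. With independent random signs $\xi_i$, put
\begin{equation} A=\sum_{i\in T}\xi_i\tau_i,\qquad Y_\theta=e^{i\theta A}\,Y\,e^{-i\theta A}. \end{equation}
Averaging over the signs will be denoted by $\mathbb E$. It multiplies each string in $Y$ by $(\cos2\theta)^j$, where $j$ is the number of $\tau_i$ that anticommute with that string. I claim that, for $\theta\ge0$,
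\begin{equation} 1-D^{-1}\,\mathbb E\,\tr(Y^\dagger Y_\theta)\le2\theta\sqrt{|T|}\;\eps(V). \label{rotation}\end{equation}

Indeed, let $B=(\one-P)AP$ and $\Delta=D\,\eps(V)$. The range of $B$ lies in $V^+$ and is orthogonal to $V$, so $B$ has rank at most $\Delta$. Its trace norm and Hilbert--Schmidt norm thus obey $\|B\|_1\le\sqrt\Delta\,\|B\|_2$. Each $(\one-P)\tau_iP$ is likewise a contraction of rank at most $\Delta$, whence
\begin{equation} \mathbb E\,\|B\|_2^2=\sum_{i\in T}\|(\one-P)\tau_iP\|_2^2\le|T|\,\Delta. \end{equation}
It follows that $\mathbb E\,\|B\|_1\le\Delta\sqrt{|T|}$. Since $Y$ commutes with $PAP$, we have $[A,Y]=BY-YB^\dagger$. Therefore
\begin{equation} |D-\tr(Y^\dagger Y_\theta)|\le\|Y-Y_\theta\|_1\le\theta\,\|[A,Y]\|_1\le2\theta\,\|B\|_1, \end{equation}
and averaging gives (\ref{rotation}).

Now suppose that no string of weight less than $w$ occurs in $Y$, where $w\ge1$. Let $T$ contain all the qubits, and average (\ref{rotation}) also over independent uniform choices of the $\tau_i$. A string of weight $j$ is then multiplied by $(1-\frac43\sin^2\theta)^j$. Choose $\theta\le\pi/3$ with $\sin^2\theta=3/(4w)$. The left hand side of (\ref{rotation}) is at least $1-(1-1/w)^w\ge1-1/e$, while concavity of the sine gives $\theta\le\pi/(3\sqrt w)$. Since $3(1-1/e)/(2\pi)>0.3$, {\it a subspace with such a symmetry obeys}
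\begin{equation} \eps(V)\ge0.3\,\sqrt{w/n}. \label{heavy}\end{equation}

For a code of distance $d\ge2$, take $Y=u\otimes\one$, with $u$ unitary and traceless. By (\ref{KL}), this is a symmetry, and $\tr(FY)=\tr u\,\tr g_F=0$ for every $F\in\cE_{d-1}$. Hence (\ref{heavy}) holds with $w=d$.

According to Section 2, the successive neighborhoods $V,\ V^+,\ V^{++},\ldots$ are codes with distances $d,\ d-2,\ d-4,\ldots$ None has dimension above $2^n$. Using $\log_2(1+y)\ge y$ for $0\le y\le1$, we obtain
\begin{equation} s\ge\frac{0.3}{\sqrt n}\sum_{j=0}^{\lfloor d/2\rfloor-1}\sqrt{d-2j}. \end{equation}
The sum is at least $d^{3/2}/3$. This is true for $d=2$ and $d=3$, and it extends by induction, because $(d+2)^{3/2}-d^{3/2}\le3\sqrt{d+2}$. We have proved (\ref{lowerall}).

\heading{6. Codewords in a stabilizer basis}

\noindent Equation (\ref{heavy}) forces growth when a logical operator consists of heavy strings. There is a complementary estimate for light ones. {\it Let $U$ be any nonzero subspace, and $Q$ a string of weight $w$, such that $U$ and $QU$ are $d$ apart. Then}
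\begin{equation} \eps(U)\ge\max\left(\frac{0.3}{\sqrt w},\ \frac d{10\,w}\right). \label{light}\end{equation}

To see this, write $Q=\prod_{i\in T}\tau_i$. The projector $\Pi$ on $U$ is a symmetry of $U$, so (\ref{rotation}) gives
\begin{equation} 1-f(\cos2\theta)\le2\theta\sqrt w\;\eps(U), \label{rotf}\end{equation}
where $f(\cos2\theta)=\mathbb E\,\tr(\Pi\,\Pi_\theta)/\dim U$. Expanding $\Pi$ in strings shows that $f(y)=\sum_{j=0}^wa_jy^j$, with $a_j\ge0$ and $\sum a_j=1$. On the other hand, the averaged rotation applies each $\tau_i$ independently, with probability $\sin^2\theta$. With $\tau_J=\prod_{i\in J}\tau_i$, this means that
\begin{equation} f(y)=\sum_{J\subseteq T}\Bigl(\frac{1-y}2\Bigr)^{|J|}\Bigl(\frac{1+y}2\Bigr)^{w-|J|}\,\frac{\tr(\Pi\tau_J\Pi\tau_J)}{\dim U}. \end{equation}
If $w-|J|<d$, then $\Pi\tau_J\Pi=\Pi\tau_{T\setminus J}Q\Pi=0$. Hence $f$ has a zero of order at least $d$ at $y=-1$, and in particular $d\le w$. Taking $\theta=\pi/2$ in (\ref{rotf}) gives $\eps(U)\ge1/(\pi\sqrt w)$, which implies the first half of (\ref{light}).

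The second half uses the order of that zero, in the manner of Borwein, Erd\'elyi and K\'os [17]. The $d$th derivative of $f(-e^{i\beta})$ with respect to real $\beta$ is at most $w^d$ in modulus. By Taylor's theorem,
\begin{equation} |f(-e^{i\beta})|\le(w|\beta|)^d/d!\le(|\beta|/\beta_0)^d,\qquad\beta_0=d/(ew). \end{equation}
Also, $\ln|f|$ is subharmonic, and is nonpositive on the unit circle. For $0<\theta\le\pi/4$, the Poisson kernel at $y=\cos2\theta$ is at least $(1-y)/(1+y)=\tan^2\theta$. Keeping only the arc $|\beta|\le\beta_0$, we find
\begin{equation} \ln f(\cos2\theta)\le\frac{\tan^2\theta}{2\pi}\int_{-\beta_0}^{\beta_0}d\,\ln\frac{|\beta|}{\beta_0}\;{\rm d}\beta=-L\tan^2\theta,\qquad L=\frac{d^2}{\pi ew}. \end{equation}
If $L\ge1$, choose $\tan^2\theta=1/L$, so that $\theta\le1/\sqrt L$. Then (\ref{rotf}) gives $\eps(U)\ge(1-1/e)\sqrt L/(2\sqrt w)>d/(10w)$. If $L<1$, then $d<3\sqrt w$, and the second half of (\ref{light}) follows from the first.

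It remains to use (\ref{heavy}) and (\ref{light}) with the {\it same\/} $w$. This is where the stabilizer basis enters. Label its vectors by their eigenvalues, as $|c\rangle$ with $c\in\mathbb F_2^n$. Every string $Q$ maps $|c\rangle$ to a multiple of $|c+\delta_Q\rangle$, where the {\it shift\/} $\delta_Q$ does not depend on $c$. Let $V$ be a code of distance $d\ge3$, spanned by the $|c\rangle$ with $c\in\Omega$. Nothing is assumed about its logical operators.

Join two points of $\Omega$ if they differ by the shift of a string of weight less than $d$. Each connected component $\Gamma$ spans a subspace $V_\Gamma$, with projector $P_\Gamma$. These subspaces are pairwise $d$ apart, so it is enough to bound each $\eps(V_\Gamma)$.

Let $\cN$ be the algebra of operators on $V$ that commute with all $PFP$, for $F\in\cE_{d-1}$. It is closed under adjoints, and it contains every $u\otimes\one$ and every $P_\Gamma$. A {\it diagonal\/} element of $\cN$ takes equal values at joined points, and is therefore constant on each component.

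Conjugation by a diagonal string preserves $\cN$, since it preserves $P$ and changes every string at most by a sign. Averaging these conjugations with a character extracts, from any element of $\cN$, the part having a definite shift. Thus $\cN$ is spanned by nonzero operators $W=WP_\Gamma$, each with a definite shift $\delta$ and a definite initial component $\Gamma$. Since $W^\dagger W$ is diagonal, we may normalize it to $P_\Gamma$. Then $WW^\dagger$ is a diagonal projector in $\cN$, so $\Gamma+\delta$ is a union of components. Being a translate of a connected set, it is a single component. Call $W$ a {\it link\/} from $\Gamma$ to $\Gamma+\delta$. Every string that occurs in $W$ or $W^\dagger$ has shift $\delta$.

Fix $\Gamma$, and suppose first that a link $W$ leads from it to a different component $\Gamma'$. Then $Y=W+W^\dagger$ is a symmetry of $V_\Gamma\oplus V_{\Gamma'}$. Let $Q$ be a lightest string occurring in $Y$, and let $w$ be its weight. With $U=V_\Gamma$, we have $QU=V_{\Gamma'}$, so $U$ and $QU$ are $d$ apart.

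Suppose next that all links from $\Gamma$ return to $\Gamma$. Then $P_\Gamma$ commutes with all of $\cN$, and $u\to(u\otimes\one)P_\Gamma$ is a faithful representation of the $K\times K$ matrices. There must therefore be two links $Y$ and $W$ on $\Gamma$ that do not commute. Their squares are diagonal, so we can choose phases with $Y^2=W^2=P_\Gamma$. The product $YWYW$ is also diagonal. Hence $YWY=\pm W$, and the sign must be minus.

Again let $Q$ be a lightest string occurring in $Y$, with weight $w$. It has the same shift as $Y$, so it commutes with $P_\Gamma$. Conjugation by $Q$ changes the compression of any string to $V_\Gamma$ at most by a sign, and therefore $QWQ\in\cN$. This operator has the same shift as $W$, so that $QWQ=\eta W$, with $\eta=\pm1$. Now
\begin{equation} 0\ne\tr(QY)=\tr(WQW\;WYW)=-\eta\,\tr(QY), \end{equation}
whence $\eta=-1$. Thus $Q$ exchanges the two eigenspaces of $W$ in $V_\Gamma$. These are $d$ apart, because $W\in\cN$. Calling one of them $U$, we have $V_\Gamma=U\oplus QU$.

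In both cases, $U$ and $QU$ are $d$ apart, $Q$ has weight $w$, and $U\oplus QU$ has a symmetry $Y$ in which no lighter string occurs. Moreover, $\eps(U)$, $\eps(U\oplus QU)$ and $\eps(V_\Gamma)$ all have the same value $\eps$. Multiplying (\ref{heavy}), or its square, by the appropriate half of (\ref{light}) eliminates $w$:
\begin{equation} \eps^2\ge0.09/\sqrt n,\qquad\eps^3\ge0.009\,d/n. \end{equation}
This holds for every component, and so
\begin{equation} \eps(V)\ge\max\bigl[\,0.3\,n^{-1/4},\ 0.2\,(d/n)^{1/3}\,\bigr]. \label{growth}\end{equation}

The successive neighborhoods of $V$ are spanned by vectors of the same basis, and the $j$th one is a code of distance $d-2j$. There are at least $d/4$ integers $j\ge0$ with $d-2j\ge\max(3,d/2)$. Applying (\ref{growth}) to each of them gives
\begin{equation} s\ge\frac d4\,\max\Bigl[\,0.3\,n^{-1/4},\ 0.2\,\Bigl(\frac d{2n}\Bigr)^{1/3}\Bigr]\ge\frac1{30}\,\max(x,\,x^{4/3}), \end{equation}
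which is (\ref{lowercws}).

\heading{7. Gauge freedom}

\noindent For the odd square arrays of Section 3, an operation $E(u\otimes g)E^\dagger$ maps legal states to legal states whenever $g$ commutes with $P_{\rm anc}$. The full distance is then retained. In ref.~[2], a gauge transformation either fixes the legal states up to a phase, or turns them into corrupted ones. Here, the group ${\rm U}(R)$ acts within the legal subspace, and $R/2^{n-1}$ tends to one if $d=o(n^{1/4})$.

The gain comes from the form of the constraints. Those of a stabilizer code are equalities, like Gauss's law, and each one halves the dimension. Those in (\ref{margin}) are inequalities, which almost every assignment of the checks already satisfies.

These results concern a bounded number of arbitrary errors, with ideal encoding and decoding. They make no claim about fault tolerance. I have also not determined the optimal $s$ for codes that have no stabilizer basis, nor for $d=2$; in these cases only (\ref{upper}) and (\ref{lowerall}) are established. In particular, the largest distance of an arbitrary code that fills half of the Hilbert space lies between constant multiples of $n^{1/4}$ and $n^{1/3}$. By (\ref{lowercws}), no code spanned by vectors of a stabilizer basis can improve on the exponent $1/4$.

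\bigskip\noindent{\bf References}\frenchspacing\small

\begin{enumerate}
\item L. H. Harper, J. Combin. Theory 1 (1966) 385.
\item A. Peres, ``Unitary dynamics for quantum codewords'' (arXiv preprint, September 1996).
\item E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett. 84 (2000) 2525.
\item D. Kribs, R. Laflamme, and D. Poulin, Phys. Rev. Lett. 94 (2005) 180501; M. A. Nielsen and D. Poulin, Phys. Rev. A 75 (2007) 064304.
\item D. Bacon, Phys. Rev. A 73 (2006) 012340, building on P. W. Shor, Phys. Rev. A 52 (1995) R2493.
\item A. Klappenecker and P. K. Sarvepalli, Proc. Roy. Soc. A 463 (2007) 2887; arXiv:quant-ph/0703213.
\item S. A. Aly, ``On quantum and classical error control codes: constructions and applications,'' arXiv:0812.5104.
\item J. Shin, J. Heo, and T. A. Brun, ``Codeword stabilized quantum codes on subsystems,'' arXiv:1208.6039.
\item A. Cross, G. Smith, J. A. Smolin, and B. Zeng, IEEE Trans. Inform. Theory 55 (2009) 433.
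\item B. Criger, O. Moussa, and R. Laflamme, ``Quantum error correction with mixed ancilla qubits,'' arXiv:1201.1517.
\item Y. Kondo, C. Bagnasco, and M. Nakahara, ``Quantum error correction with uniformly mixed state ancillae,'' arXiv:1209.0557.
\item T. J. Osborne and A. Winter, ``A quantum generalisation of Talagrand's inequality'' (online research note, 2009); G. De Palma and C. Rouz\'e, Ann. Henri Poincar\'e 23 (2022) 3391.
\item F. Wei, Z. Han, Z. Li, and Z.-W. Liu, ``NLTM Hamiltonians from gauged sheaf quantum locally testable codes,'' arXiv:2609.40220.
\item R. Alicki, M. Horodecki, P. Horodecki, and R. Horodecki, Open Syst. Inf. Dyn. 17 (2010) 1; S. Chesi, D. Loss, S. Bravyi, and B. M. Terhal, New J. Phys. 12 (2010) 025013.
\item A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, Phys. Rev. Lett. 78 (1997) 405.
\item L. Ben Efraim and F. Lust-Piquard, Probab. Theory Related Fields 141 (2008) 569.
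\item P. Borwein, T. Erd\'elyi, and G. K\'os, Proc. London Math. Soc. 79 (1999) 22.
\end{enumerate}
\end{document}
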